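\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\hard}{\mathcal{H}}
\newcommand{\soft}{\mathcal{S}}
\newcommand{\inst}{\mathcal{C}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\DFA}{\mathrm{DFA}}
\newcommand{\NFA}{\mathrm{NFA}}
\newcommand{\CFG}{\mathrm{CFG}}
\newcommand{\UCFG}{\mathrm{UCFG}}
\newcommand{\Spec}{\textsc{Spec}}
\newcommand{\eopt}{\epsilon_{\mathrm{opt}}}

\title{Control Improvisation without Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Fremont, Donz\'e, and Seshia on \emph{control improvisation}. The problem asks for a random word that always meets a hard constraint and usually meets a soft one, with the probability of each allowed word lying between given bounds. The theorem characterizes the solvable instances and turns counting and sampling algorithms into solutions. Our proof uses a distribution that does not depend on the probability bounds and is verified by one chain of inequalities. It can be sampled without isolating the words that violate the soft constraint, so the algorithmic theorem holds with one hypothesis fewer. We also obtain short proofs of the complexity classification for finite automata and context-free grammars.
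\end{abstract}

\section{Introduction}

We revisit \emph{control improvisation} (CI), in the form studied by Fremont, Donz\'e, and Seshia~\cite{fds}. An instance describes a finite set $I$ of words and a subset $A$ of admissible ones. The task is to build an \emph{improviser}: a sampler for $I$ whose output is admissible with probability at least $1-\epsilon$, and which gives every word of $I$ a probability in $[\lambda,\rho]$. Such samplers are wanted in computer music, fuzz testing, and robotic patrolling, where behavior must be both legal and varied.

The main theorem of~\cite{fds} says that an improviser exists exactly when $|I|$ and $|A|$ satisfy four inequalities. Its constructive form, a generic improvisation scheme, underlies all the polynomial-time algorithms of that paper. The proof there makes the error probability as small as the bounds $\lambda$ and $\rho$ permit. That probability is a maximum of two expressions, and checking the constraints for both expressions and both kinds of word takes eight estimates. The resulting improviser samples from $I\setminus A$. The generic scheme therefore assumes a difference operation on specifications, and a separate construction is needed when the soft specification is a grammar.

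We go in the opposite direction, staying as close to uniform as the soft constraint permits. If the uniform distribution on $I$ is admissible often enough, we use it. Otherwise we spend the error allowance $\epsilon$ exactly, and the verification is the single line
\[
\lambda\le\frac{\epsilon}{|I\setminus A|}<\frac1{|I|}<\frac{1-\epsilon}{|A|}\le\rho .
\]
Since admissible words are the more likely ones, this distribution is a mixture of the uniform distributions on $I$ and on $A$. No sampler for $I\setminus A$ is needed.

Several earlier ideas are close to ours. The case $\lambda=0$ of the theorem appeared in~\cite{fdsw}, and a version of that case for games in~\cite{fs}. Gittis, Vin, and Fremont~\cite{gvf} extend the error-minimizing construction greedily to general costs, sampling each cost class separately. Being as random as the soft constraint allows is the principle behind the maximum-entropy variants of CI~\cite{vjfs,gvf}. A mixture of samplers for $I$ and $A$ already occurs in~\cite[Sec.~6]{fds}, with weight $\epsilon$ on $I$, where it gives an approximate improviser. What we add is the observation that the weight $\epsilon|I|/|I\setminus A|$ makes this mixture exact and proves the theorem itself.\footnote{The theory is also developed in Fremont's thesis~\cite{thesis}. Our comparisons are with the papers cited above, not with the text of the thesis.} The tools used afterwards are classical and are credited where they appear.

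The paper contains the following:
\begin{itemize}
\item A short proof of the feasibility theorem, and of the generic scheme without the difference operation (Sec.~\ref{sec:existence}).
\item A derivation of the complexity of CI for all pairs of automaton and grammar specifications, with a single argument for the three tractable pairs (Sec.~\ref{sec:specs}).
\end{itemize}
No result of~\cite{fds} is assumed. Its further results on approximate symbolic methods and multiple soft constraints are not treated here.

\section{Background and Problem Definition}\label{sec:definition}

\subsection{Notation}

Words are over a finite alphabet $\Sigma$, listed in the input, and $w^R$ is the reversal of $w$. A \emph{specification} $\mathcal X$ is a finite description of a language $L(\mathcal X)$. We write DFA and NFA for deterministic and nondeterministic finite automata, and CFG for context-free grammars. A UCFG is a CFG in which no word has two derivation trees. An automaton converts in polynomial time to a right-linear grammar, which is unambiguous if the automaton is deterministic.

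Algorithms use fair random bits. By rejection, they can draw a uniform integer from $\{1,\dots,K\}$ in expected time polynomial in $\log K$. They can thus make choices with given rational probabilities in expected polynomial time.

\subsection{Problem Definition}

The definitions are those of~\cite{fds}.

\begin{definition}
A \emph{CI instance} $\inst=(\hard,\soft,m,n,\epsilon,\lambda,\rho)$ consists of \emph{hard} and \emph{soft} specifications $\hard$ and $\soft$, length bounds $m,n\in\mathbb N$ in unary, and rationals $\epsilon,\lambda,\rho\in[0,1]$ in binary. Its sets of \emph{improvisations}, \emph{admissible} improvisations, and \emph{inadmissible} improvisations are
\[
I=\{w\in L(\hard): m\le|w|\le n\},\qquad A=I\cap L(\soft),\qquad B=I\setminus A .
\]
\end{definition}

\begin{definition}
A distribution $D$ on $\Sigma^*$ is \emph{improvising} for $\inst$ if it satisfies:
\begin{description}
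\item[Hard constraint:] $D(I)=1$.
\item[Soft constraint:] $D(A)\ge1-\epsilon$.
\item[Randomness:] $\lambda\le D(w)\le\rho$ for all $w\in I$.
\end{description}
The instance is \emph{feasible} if such a $D$ exists. An \emph{improviser} is a probabilistic algorithm with finite expected runtime whose output distribution is improvising.
\end{definition}

\noindent\emph{Running Example.}
For comparison we borrow the example of~\cite{fds}, in which $I=\{000,001,010,100,101\}$, $A=\{000,001,101\}$, and $\epsilon=1/4$. A uniform word of $I$ is inadmissible with probability $2/5$, which is too often.

\begin{definition}
A \emph{polynomial-time improvisation scheme} for a class of instances is a polynomial-time algorithm that returns $\bot$ on the infeasible instances and an improviser on the feasible ones. The expected runtime of the improviser must be bounded by a fixed polynomial in the size of the instance. In a scheme \emph{relative to an oracle}, both algorithms may query the oracle.
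\end{definition}

We write $\CI(\mathcal A,\mathcal B)$ for the class of instances with $\hard\in\mathcal A$ and $\soft\in\mathcal B$.

\section{Existence of Improvisers, and a Generic Improvisation Scheme}\label{sec:existence}

We begin with the characterization of feasibility~\cite[Theorem~3.1]{fds}.\footnote{There the conditions are written $1/\rho\le|I|\le1/\lambda$, $(1-\epsilon)/\rho\le|A|$, and $|I|-|A|\le\epsilon/\lambda$, with division by zero giving $\infty$. We have only cleared denominators.} Its proof then serves unchanged as the generic scheme.

\begin{theorem}\label{thm:feasibility}
For every CI instance $\inst$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\inst$ is feasible.
\item[(2)] \textup{(a)} $\lambda|I|\le1\le\rho|I|$, \quad \textup{(b)} $1-\epsilon\le\rho|A|$, \quad and \quad \textup{(c)} $\lambda|B|\le\epsilon$.
\item[(3)] $\inst$ has an improviser.
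\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): An improvising distribution has $\lambda|X|\le D(X)\le\rho|X|$ for all $X\subseteq I$. Take $X=I,A,B$.

(2)$\Rightarrow$(3): By (a), $I$ is nonempty and $\lambda\le1/|I|\le\rho$. So if $|B|\le\epsilon|I|$, sampling uniformly from $I$ is an improviser.

Otherwise $|B|>\epsilon|I|$, or equivalently $|A|<(1-\epsilon)|I|$. Then $B\ne\emptyset$ and $\epsilon<1$, so $A\ne\emptyset$ by (b). With (c) at the left end and (b) at the right, we get
\begin{equation}\label{eq:chain}
\lambda\le\frac{\epsilon}{|B|}<\frac1{|I|}<\frac{1-\epsilon}{|A|}\le\rho .\tag{$*$}
\end{equation}
Sample uniformly from $I$ with probability $\theta=\epsilon|I|/|B|<1$, and uniformly from $A$ otherwise. Each word of $B$ has probability $\theta/|I|=\epsilon/|B|$, and the words of $A$ share the remaining $1-\epsilon$ equally. Hence the hard and soft constraints hold, and \eqref{eq:chain} is the randomness requirement. The sets are finite and $\theta$ is rational, so this takes finite expected time.

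(3)$\Rightarrow$(1): By definition.
\end{proof}

\begin{remark}
The construction never consults $\lambda$ or $\rho$. Given $I$, $A$, and $\epsilon$, one improviser works for every pair of bounds for which the instance is feasible.
\end{remark}

\noindent\emph{Running Example.}
Here $\theta=5/8$. The two inadmissible words get probability $1/8$ each, and the three admissible words get $1/8+\frac38\cdot\frac13=1/4$ each. This is an improviser whenever $\lambda\le1/8$ and $\rho\ge1/4$. By (b) and (c), no other bounds are feasible.
\medskip

Nothing is lost by spending the error allowance, since the least possible error can be read off from the theorem and used as $\epsilon$.

\begin{corollary}
If \textup{(a)} holds, the least $\epsilon$ for which the instance is feasible is $\eopt=\max(1-\rho|A|,\lambda|B|)$.
\end{corollary}

\begin{proof}
Conditions (b) and (c) together say $\epsilon\ge\eopt$, and $\eopt\in[0,1]$ by (a).
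\end{proof}

To state the generic scheme, consider four operations on specifications, with lengths given in unary:
\begin{description}
\item[Intersection:] From $\mathcal X$ and $\mathcal Y$, produce a specification of $L(\mathcal X)\cap L(\mathcal Y)$.
\item[Length restriction:] From $\mathcal X,m,n$, produce a specification of $\{w\in L(\mathcal X):m\le|w|\le n\}$.
\item[Counting:] From $\mathcal X$ and a bound on the lengths of its words, compute $|L(\mathcal X)|$.
\item[Uniform sampling:] From the same data, draw a uniform word of $L(\mathcal X)$, if there is one.
\end{description}
The corresponding theorem of~\cite[Sec.~3]{fds} assumes these and a fifth operation, difference.

\begin{theorem}\label{thm:generic}
A class of instances has a polynomial-time improvisation scheme if $I$ and $A$ can be counted in polynomial time and, when nonempty, uniformly sampled in expected polynomial time. This also holds relative to any oracle. In particular, $\CI(\Spec,\Spec)$ has such a scheme whenever $\Spec$ supports the four operations in polynomial time (expected time for sampling).
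\end{theorem}

\begin{proof}
Compute $|I|$, $|A|$, and $|B|=|I|-|A|$. Return $\bot$ if (a), (b), or (c) fails, and otherwise return the improviser of Theorem~\ref{thm:feasibility}. It flips at most one biased coin, whose bias has polynomially many bits, and calls one of the two samplers. For the last claim, length restriction and intersection produce specifications of $I$ and $A$.
\end{proof}

In applications, sampling reduces to counting by the usual self-reduction~\cite{jvv}. For a set of words $X$, let $c_X(u)$ be the number of words of $X$ with prefix $u$.

\begin{lemma}\label{lem:prefix}
If $c_I(u)$ and $c_A(u)$ are computable from $(\inst,u)$ in polynomial time for a class of instances, the class has a polynomial-time improvisation scheme. This also holds relative to any oracle.
\end{lemma}

\begin{proof}
Let $X$ be $I$ or $A$. The value of $c_X$ at the empty word is $|X|$. To sample from $X\neq\emptyset$, start at the empty word and move from $u$ to $u\sigma$ with probability $c_X(u\sigma)/c_X(u)$, for each $\sigma\in\Sigma$. With the remaining probability, which is $1/c_X(u)$ if $u\in X$ and $0$ if not, output $u$. There are at most $n$ moves. The probability of reaching $u$ telescopes to $c_X(u)/|X|$, so the output is uniform on $X$. Apply Theorem~\ref{thm:generic}.
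\end{proof}

This gives the general upper bound of~\cite{fds}.

\begin{theorem}\label{thm:upper}
Suppose that $w\in L(\mathcal X)$ is decidable, given $w$ and $\mathcal X\in\Spec$, in polynomial time with an oracle in the polynomial hierarchy $\PH$. Then $\CI(\Spec,\Spec)$ has a polynomial-time improvisation scheme relative to a $\sharpP$ oracle.
\end{theorem}

\begin{proof}
The functions $c_I$ and $c_A$ count words of polynomial length satisfying a $\PH$ predicate. By the theorem of Toda and Watanabe~\cite{tw}, every such function is computable in polynomial time with a $\sharpP$ oracle. Apply Lemma~\ref{lem:prefix}.
\end{proof}

For automata and grammars, membership is decidable in polynomial time. Then $c_I$ and $c_A$ are themselves $\sharpP$ functions, and~\cite{tw} is not needed.

\section{Automata and Context-Free Grammar Specifications}\label{sec:specs}

We now classify the sixteen pairs of specification types drawn from DFA, UCFG, NFA, and CFG. Three have polynomial-time schemes, and the rest are $\sharpP$-hard.

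The tractable cases rest on one counting lemma. It evaluates a grammar at the transition matrices of an automaton. This is the weighted form~\cite{ns} of the intersection construction of Bar-Hillel, Perles, and Shamir~\cite{bps}, combined with counting by length as in~\cite{hc}. Because we need only a number, we build no product grammar and use no normal form.

\begin{lemma}\label{lem:count}
Given a UCFG $G$, a DFA $M$, and $m,n$ in unary, the number of words $w\in L(G)\cap L(M)$ with $m\le|w|\le n$ is computable in polynomial time.
\end{lemma}

\begin{proof}
For a word $w$, let $T_w$ be the $0/1$ matrix whose $(q,q')$ entry records whether $w$ takes $M$ from $q$ to $q'$. Thus $T_{uv}=T_uT_v$. Give a derivation tree with yield $w$ the weight $z^{|w|}T_w$, where $z$ is an indeterminate. Let $F_h(Y)$ be the total weight of the trees with root $Y$ and at most $h$ nonterminals on each branch. For a terminal $\sigma$ we have $F_h(\sigma)=zT_\sigma$. For a nonterminal $Y$,
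\[
F_0(Y)=0,\qquad F_{h+1}(Y)=\sum_{Y\to Y_1\cdots Y_k}F_h(Y_1)\cdots F_h(Y_k),
\]
where an empty product is the identity matrix.

Let $V$ be the set of nonterminals, $S$ the start symbol, and $h=(n+1)|V|$. The derivation tree of a word $w\in L(G)$ with $|w|\le n$ has at most $h$ nonterminals on each branch. Otherwise two nodes on one branch would have the same label and yields of the same length, hence the same yield. Replacing the upper subtree by the lower would give a second tree for $w$.

So for $\ell\le n$, the coefficient of $z^\ell$ in $F_h(S)$ is the sum of $T_w$ over the words $w\in L(G)$ of length $\ell$. The number we want is the sum, over $m\le\ell\le n$, of the entries of these coefficients from the initial state to the accepting states. It is less than $K=(|\Sigma|+1)^n+1$. We may therefore run the $h$ rounds of the recurrence modulo $K$ and $z^{n+1}$, which takes polynomial time.
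\end{proof}

\begin{theorem}\label{thm:tractable}
The classes $\CI(\DFA,\DFA)$, $\CI(\UCFG,\DFA)$, and $\CI(\DFA,\UCFG)$ have polynomial-time improvisation schemes.
\end{theorem}

\begin{proof}
A DFA converts to a UCFG, and $\Sigma^*$ has a DFA. So in all three cases, each of $L(\hard)$ and $L(\hard)\cap L(\soft)$ can be written as $L(G)\cap L(M)$ with $G$ a UCFG and $M$ a DFA. Replacing $M$ by its product with a DFA for $u\Sigma^*$, Lemma~\ref{lem:count} computes $c_I(u)$ and $c_A(u)$. Apply Lemma~\ref{lem:prefix}.
\end{proof}

For the other pairs we reduce from \#SAT, the $\sharpP$-complete problem of counting the satisfying assignments of a CNF formula~\cite{valiant}. The binary search below is from~\cite{fds}, and the NFA encoding is standard (cf.~\cite{ksm}). For two grammars we replace the passage through the bounded Post correspondence problem in~\cite{fds} by staggered palindromes. This device goes back to Hartmanis~\cite{hartmanis}; see~\cite{bgs,amrs} for related counting lower bounds.

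\begin{theorem}\label{thm:hard}
For each of the other thirteen pairs of types, deciding feasibility is $\sharpP$-hard under polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
Let $\Sigma=\{0,1\}$. By Theorem~\ref{thm:feasibility}, the instance $(\hard,\soft,n,n,0,0,1/K)$ is feasible exactly when $|A|\ge K$. Binary search on $K$ thus computes $|A|=|L(\hard)\cap L(\soft)\cap\Sigma^n|$. Let $\phi$ be a CNF formula with clauses $C_1,\dots,C_k$ on $v$ variables, and view assignments as words in $\Sigma^v$. We choose $\hard,\soft,n$ so that $|A|$ determines the number $\#\phi$ of satisfying assignments.

Suppose one of the two types is NFA or CFG. The assignments falsifying a given clause are accepted by a chain of $v+1$ states. The union of these chains is an NFA, and so also gives a CFG, for the assignments falsifying $\phi$. Use it as that specification, let the other accept $\Sigma^*$, and put $n=v$. Then $|A|=2^v-\#\phi$.

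The remaining pair is $(\UCFG,\UCFG)$. Put
\[
P=\{xx^R:x\in\Sigma^v\},\qquad P_i=\{xx^R:x\in\Sigma^v\text{ satisfies }C_i\}.
\]
For a fixed $i$, take nonterminals $X_{j,s}$ with $0\le j\le v$ and $s\in\{0,1\}$. Let $X_{v,1}$ produce the empty word. For $1\le j\le v$ and $\sigma\in\Sigma$, add the production $X_{j-1,s}\to\sigma X_{j,s'}\sigma$, where $s'=1$ iff $s=1$ or setting variable $j$ to $\sigma$ satisfies $C_i$. Then $X_{0,0}$ generates $P_i$ and $X_{0,1}$ generates $P$, both unambiguously. Concatenating languages that each have a single word length preserves unambiguity, so we obtain UCFGs of polynomial size with
\[
L(\hard)=P_1P_2\cdots P_k,\qquad L(\soft)=\Sigma^v\,P^{k-1}\,\Sigma^v .
\]
A word $x_1x_1^R\cdots x_kx_k^R$ of $L(\hard)$ lies in $L(\soft)$ iff $x_i^Rx_{i+1}\in P$ for all $i<k$, that is, iff $x_1=\dots=x_k$. The common words are therefore the words $(xx^R)^k$ with $x$ satisfying $\phi$. With $n=2vk$ we get $|A|=\#\phi$.
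\end{proof}

\section{Conclusion}

We proved the feasibility theorem for control improvisation by departing from the uniform distribution only as far as the soft constraint requires. The resulting improviser mixes samplers for $I$ and $A$. This removes the difference operation from the generic scheme, and makes a grammar as easy to handle in the soft specification as in the hard one. Table~\ref{tab:summary} collects the classification of~\cite{fds}, as recovered by Theorems~\ref{thm:upper}, \ref{thm:tractable}, and~\ref{thm:hard}. We have not tried to optimize the degrees of the polynomial runtimes.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
$\hard\ \backslash\ \soft$ & DFA & UCFG & NFA & CFG\\\hline
DFA  & poly-time & poly-time & $\sharpP$ & $\sharpP$\\
UCFG & poly-time & $\sharpP$ & $\sharpP$ & $\sharpP$\\
NFA  & $\sharpP$ & $\sharpP$ & $\sharpP$ & $\sharpP$\\
CFG  & $\sharpP$ & $\sharpP$ & $\sharpP$ & $\sharpP$
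\end{tabular}
\caption{Complexity of CI by specification type. In the cells marked $\sharpP$, feasibility is $\sharpP$-hard and a $\sharpP$ oracle suffices for a polynomial-time scheme.}
\label{tab:summary}
\end{table}

A natural next question is whether the variants with an adversary~\cite{fs} or with several soft constraints~\cite[Sec.~7]{fds} also become simpler when one starts from the uniform distribution.

\end{document}
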